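\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{An elementary approach to large perturbations of eventually
  positive semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition_no_number}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{\mathcal{R}}
\DeclareMathOperator{\spb}{s}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}

\begin{document}
\maketitle

\begin{abstract}
  Daners and Gl\"uck proved that a $C_0$-semigroup on a Banach lattice
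  must be positive if every positive perturbation of its generator
  yields an eventually positive semigroup. They assume that the
  semigroup is eventually strongly positive and that the spectral bound
  is a pole of the resolvent. We give a short proof which rests on one
  conserved functional and the variation of constants formula, and which
  needs no Perron--Frobenius theory. By one further step we show that
  the theorem is true for every $C_0$-semigroup on a Banach lattice.
\end{abstract}

\section{Introduction}
\label{section:introduction}

Adding a bounded positive operator to the generator of a positive
$C_0$-semigroup produces another positive semigroup. The corresponding
statement fails for \emph{eventually} positive semigroups, whose orbits
with positive initial value are only required to be positive for large
times. The purpose of this note is to give a simple explanation of this
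failure.

The theory of eventually positive semigroups on Banach lattices goes
back to Daners, Gl\"uck and Kennedy \cite{DGK1,DGK2}; see \cite{Survey}
for a survey. Daners and Gl\"uck \cite[Theorem~2.3]{DG} showed, under
additional hypotheses, that only positive semigroups remain eventually
positive under all positive perturbations, and that it suffices to test
perturbations of rank~$1$. A counterpart for powers of matrices is due
to Shakeri and Alizadeh \cite[Proposition~3.6]{SA}. Conditions under
which a perturbation does preserve eventual positivity can be found in
\cite[Section~4]{DG}, \cite[Proposition~5.1]{AG} and \cite{AM}.

The argument in \cite{DG}, which is the only earlier proof of that
theorem known to us, has three ingredients. A strongly positive
eigenvector $v$ of the generator is obtained from
\cite[Theorem~5.1]{DGnote} and \cite[Corollary~3.3]{DGK2}. The generator
is then perturbed by an operator with range spanned by $v$, and the
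resolvent, the spectral bound and the leading spectral projection of the
perturbed operator are computed. Finally, this projection is positive by
\cite[Corollary~7.3]{DGK1}.

In Section~\ref{section:proof} we prove the theorem without any of these
ingredients. The point is that the eigenvector can be replaced with any
vector whose orbit is positive, and the definition of eventual
positivity supplies such a vector at once. In
Section~\ref{section:general}, which is not needed for this proof, we
remove the remaining hypothesis on the unperturbed semigroup.

From \cite{DG} we take the idea of testing the positivity of the
resolvent against a positive functional by means of a rank-$1$
perturbation built from that functional. The conserved functional in our
proof is an abstract form of the \emph{reproductive value}, which is
classical for renewal equations; see for instance
\cite[Chapter~3]{Perthame}.

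\paragraph*{Preliminaries}

Throughout, $E$ is a complex Banach lattice with positive cone $E_+$,
dual space $E'$ and dual cone $E'_+$. The notation $f>0$ means that
$f\geq 0$ and $f\neq 0$. For a complex number $z$, the inequality
$z\geq 0$ includes that $z$ is real. By the Hahn--Banach theorem, a
vector $f\in E$ is positive if and only if
$\langle\varphi,f\rangle\geq 0$ for all $\varphi\in E'_+$. For $w\in E$
and $\varphi\in E'$ we write $w\otimes\varphi\in\calL(E)$ for the
operator $f\mapsto\langle\varphi,f\rangle w$. It is positive and of
rank~$1$ if $w>0$ and $\varphi>0$.

A vector $u\in E_+$ is a \emph{quasi-interior point} of $E_+$ if the
vectors $f$ that satisfy $|f|\leq cu$ for some $c\geq 0$ are dense in
$E$. In this case $\langle\varphi,u\rangle>0$ for every $\varphi>0$,
since otherwise $\varphi$ would vanish on a dense set. We write
$f\gg_u 0$ if $f\geq\varepsilon u$ for some $\varepsilon>0$.

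Let $(e^{tA})_{t\geq 0}$ be a $C_0$-semigroup on $E$. We denote its
growth bound by $\omega_0(A)$, the spectral bound of $A$ by $\spb(A)$
and the resolvent by $\Res(\lambda,A)=(\lambda I-A)^{-1}$. We use the
following textbook facts.
\begin{enumerate}[\upshape (a)]
\item For $\lambda>\omega_0(A)$ and $f\in E$ one has
  \begin{equation}
    \label{eq:laplace}
    \Res(\lambda,A)f=\int_0^\infty e^{-\lambda t}e^{tA}f\,dt;
  \end{equation}
  see \cite[Theorem~II.1.10]{EN}.
\item If $\Res(\lambda,A)\geq 0$ for all $\lambda>\omega_0(A)$, then the
  semigroup is positive. This follows from the formula
  $e^{tA}f=\lim_{n\to\infty}\bigl[\frac nt\Res(\frac nt,A)\bigr]^nf$ for
  $t>0$; see \cite[Corollary~III.5.5]{EN}.
\item For $B\in\calL(E)$ the operator $A+B$ generates a $C_0$-semigroup,
  and each of its orbits $y(t)=e^{t(A+B)}f$ satisfies the variation of
  constants formula
  \begin{equation}
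    \label{eq:voc}
    y(t)=e^{(t-t_0)A}y(t_0)+\int_{t_0}^t e^{(t-s)A}By(s)\,ds
    \qquad(0\leq t_0\leq t);
  \end{equation}
  see \cite[Theorem~III.1.3 and Corollary~III.1.7]{EN}. Iterating this
  formula gives the Dyson--Phillips series \cite[Theorem~III.1.10]{EN},
  all of whose terms are positive if $B$ and $(e^{tA})_{t\geq 0}$ are
  positive.
\end{enumerate}

\paragraph*{Notions of eventual positivity}

Two of the notions studied in \cite{DGK1,DGK2} occur in our theorems.

\begin{definition_no_number}
  A $C_0$-semigroup $(e^{tA})_{t\geq 0}$ on $E$ is
  \begin{enumerate}[\upshape (a)]
  \item \emph{individually eventually positive} if each $f\geq 0$
    satisfies $e^{tA}f\geq 0$ for all sufficiently large $t$;
  \item \emph{individually eventually strongly positive with respect to}
    a quasi-interior point $u$ if each $f>0$ satisfies $e^{tA}f\gg_u 0$
    for all sufficiently large $t$.
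  \end{enumerate}
  In both cases the time from which on the inequality holds may depend
  on $f$.
\end{definition_no_number}

\section{Detecting positivity by positive perturbations}
\label{section:proof}

The following theorem contains \cite[Theorem~2.3]{DG}. There it is
assumed in addition that the semigroup is real and that $\spb(A)$ is
finite and a pole of the resolvent.

\begin{theorem}
  \label{thm:main}
  Let $(e^{tA})_{t\geq 0}$ be a $C_0$-semigroup on a complex Banach
  lattice $E$, and assume that it is individually eventually strongly
  positive with respect to a quasi-interior point $u$ of $E_+$. The
  following are equivalent.
  \begin{enumerate}[\upshape (i)]
  \item $(e^{t(A+B)})_{t\geq 0}$ is individually eventually positive
    whenever $0\leq B\in\calL(E)$.
  \item $(e^{t(A+B)})_{t\geq 0}$ is individually eventually positive
    whenever $0\leq B\in\calL(E)$ has rank~$1$.
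  \item $e^{tA}\geq 0$ for all $t\geq 0$.
  \end{enumerate}
\end{theorem}

We isolate the main step, because it will be used again in
Section~\ref{section:general}.

\begin{lemma}
  \label{lem:key}
  Let $(e^{tA})_{t\geq 0}$ be a $C_0$-semigroup on $E$ and let
  $\lambda>\omega_0(A)$. Suppose that $\varphi\in E'_+$ and $w\in E_+$
  satisfy
  \begin{displaymath}
    e^{tA}w\geq 0\quad\text{for all $t\geq 0$}
    \qquad\text{and}\qquad
    \langle\varphi,\Res(\lambda,A)w\rangle=1.
  \end{displaymath}
  If $f\in E$ and $y(t):=e^{t(A+w\otimes\varphi)}f\geq 0$ for all
  $t\geq t_0$, then $\langle\varphi,\Res(\lambda,A)f\rangle\geq 0$.
\end{lemma}
\begin{proof}
  After replacing $A$ with $A-\lambda I$ we have $\lambda=0$, so
  $e^{tA}\to 0$ as $t\to\infty$. The functional
  $\psi:=\Res(0,A)'\varphi$ satisfies $\langle\psi,w\rangle=1$, and thus
  \begin{displaymath}
    \langle\psi,(A+w\otimes\varphi)x\rangle
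    =-\langle\varphi,x\rangle+\langle\varphi,x\rangle=0
    \qquad\text{for all $x\in D(A)$.}
  \end{displaymath}
  Since $y(t)-f=(A+w\otimes\varphi)\int_0^ty(s)\,ds$, it follows that
  $\langle\psi,y(t)\rangle=\langle\psi,f\rangle$ for all $t\geq 0$.
  Applying $\psi$ to \eqref{eq:voc} therefore gives
  \begin{displaymath}
    \langle\psi,f\rangle
    =\langle\psi,e^{(t-t_0)A}y(t_0)\rangle
    +\int_{t_0}^t\langle\varphi,y(s)\rangle\,
    \langle\psi,e^{(t-s)A}w\rangle\,ds
  \end{displaymath}
  for $t\geq t_0$. The integrand is non-negative, because $y(s)\geq 0$
  and, by \eqref{eq:laplace},
  $\langle\psi,e^{rA}w\rangle
  =\int_r^\infty\langle\varphi,e^{\tau A}w\rangle\,d\tau\geq 0$ for all
  $r\geq 0$. The first term tends to $0$ as $t\to\infty$. Hence
  $\langle\psi,f\rangle\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The Dyson--Phillips series shows that (iii) implies (i), and (ii) is a
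  special case of (i).

  Assume (ii). For a sufficiently large time $t_1$ the vector
  $w:=e^{t_1A}u$ satisfies $e^{tA}w\gg_u 0$ for all $t\geq 0$. Let
  $\lambda>\omega_0(A)$ and $0<\varphi\in E'$. Then
  $\langle\varphi,\Res(\lambda,A)w\rangle>0$ by \eqref{eq:laplace}, and
  we scale $\varphi$ to make this number equal to $1$. By (ii),
  Lemma~\ref{lem:key} applies to every $f\geq 0$ and yields
  $\langle\varphi,\Res(\lambda,A)f\rangle\geq 0$. So
  $\Res(\lambda,A)\geq 0$ for all $\lambda>\omega_0(A)$, which proves
  (iii).
\end{proof}

\section{Removing the assumption on the semigroup}
\label{section:general}

In this section we show that eventual strong positivity can be dropped
from Theorem~\ref{thm:main}, too.

\begin{theorem}
  \label{thm:general}
  Assertions {\upshape (i)--(iii)} of Theorem~\ref{thm:main} are
  equivalent for every $C_0$-semigroup $(e^{tA})_{t\geq 0}$ on a complex
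  Banach lattice $E$.
\end{theorem}

Lemma~\ref{lem:key} requires a non-zero positive orbit. Even a real and
eventually positive semigroup need not have one.

\begin{example}
  \label{ex:nilpotent}
  Let $E=L^2(0,1)$ and let $h\colon(0,1)\to\{-1,1\}$ be a measurable
  function which is not almost everywhere constant on any interval
  $(x,1)$. Define
  \begin{displaymath}
    (e^{tA}f)(x)=
    \begin{cases}
      h(x)h(x-t)f(x-t) & \text{if $x>t$,}\\
      0                & \text{if $x\leq t$.}
    \end{cases}
  \end{displaymath}
  This $C_0$-semigroup is similar to the right shift. It vanishes for
  $t\geq 1$, so it is eventually positive and $A$ has empty spectrum.
  Suppose that $e^{tA}w\geq 0$ for all $t\geq 0$. By Fubini's theorem,
  for almost every $x$ with $w(x)>0$ the function $h$ equals $h(x)$
  almost everywhere on $(x,1)$. Thus $w=0$.
\end{example}

We overcome this difficulty by a small preliminary perturbation, which
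prevents an orbit from dying out. Here we use Titchmarsh's convolution
theorem: if $g,k\in L^1(\bbR)$ are non-zero and compactly supported,
then $g*k\neq 0$ and
\begin{displaymath}
  \max\supp(g*k)=\max\supp g+\max\supp k;
\end{displaymath}
see \cite{Titchmarsh} or \cite[Theorem~4.3.3]{Hormander}.

\begin{lemma}
  \label{lem:non-vanishing}
  Let $(e^{tA})_{t\geq 0}$ be a $C_0$-semigroup on $E$, and let $v\in E$
  and $\varphi\in E'$ satisfy $\langle\varphi,v\rangle\neq 0$. For
  $\varepsilon>0$ and $t\geq 0$ set
  \begin{displaymath}
    A_\varepsilon:=A+\varepsilon v\otimes\varphi
    \qquad\text{and}\qquad
    g_\varepsilon(t):=\langle\varphi,e^{tA_\varepsilon}v\rangle.
  \end{displaymath}
  Then $g_\varepsilon$ has compact support for at most one value of
  $\varepsilon$.
\end{lemma}
\begin{proof}
  Extend each $g_\varepsilon$ by $0$ to $\bbR$. Suppose that
  $\varepsilon\neq\delta$ and that both $g_\varepsilon$ and $g_\delta$
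  have compact support. These functions are continuous on $[0,\infty)$
  and non-zero at $0$, so $a:=\max\supp g_\varepsilon$ and
  $b:=\max\supp g_\delta$ are strictly positive. Formula \eqref{eq:voc}
  for the generator $A_\delta$ and the perturbation
  $(\varepsilon-\delta)v\otimes\varphi$ gives
  \begin{displaymath}
    g_\varepsilon-g_\delta=(\varepsilon-\delta)\,g_\delta*g_\varepsilon.
  \end{displaymath}
  The left-hand side vanishes beyond $\max\{a,b\}$, whereas the support
  of the right-hand side contains the larger number $a+b$. This is a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  As before, only the implication from (ii) to (iii) needs an argument.
  Assume (ii) and fix $\lambda>\omega_0(A)$, $0<\varphi\in E'$ and
  $f\in E_+$. We have to show that
  $\langle\varphi,\Res(\lambda,A)f\rangle\geq 0$.

  Choose $v>0$ with $\langle\varphi,v\rangle>0$ and define
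  $A_\varepsilon$ and $g_\varepsilon$ as in
  Lemma~\ref{lem:non-vanishing}. Take $\omega<\lambda$ and $M\geq 1$
  such that $\|e^{tA}\|\leq Me^{\omega t}$ for all $t\geq 0$. Then
  $\omega_0(A_\varepsilon)\leq\omega+\varepsilon M\|v\|\|\varphi\|$ by
  \cite[Theorem~III.1.3]{EN}. Hence, for every sufficiently small
  $\varepsilon>0$, we have $\omega_0(A_\varepsilon)<\lambda$ and the
  support of $g_\varepsilon$ is unbounded. Fix such an $\varepsilon$.

  By (ii) there is a time $t_1$ such that $e^{tA_\varepsilon}v\geq 0$
  for all $t\geq t_1$. On $[t_1,\infty)$ the continuous function
  $g_\varepsilon$ is non-negative and not identically $0$, so
  \begin{displaymath}
    c:=\langle\varphi,
    \Res(\lambda,A_\varepsilon)e^{t_1A_\varepsilon}v\rangle
    =\int_0^\infty e^{-\lambda t}g_\varepsilon(t_1+t)\,dt>0.
  \end{displaymath}
  Put $w:=c^{-1}e^{t_1A_\varepsilon}v$. The operator
  \begin{displaymath}
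    A_\varepsilon+w\otimes\varphi=A+(\varepsilon v+w)\otimes\varphi
  \end{displaymath}
  is again a positive rank-$1$ perturbation of $A$. By (ii) we may
  therefore apply Lemma~\ref{lem:key} with $A_\varepsilon$ in place of
  $A$, and we obtain
  $\langle\varphi,\Res(\lambda,A_\varepsilon)f\rangle\geq 0$. The claim
  follows as $\varepsilon\downarrow 0$, since
  \begin{displaymath}
    \Res(\lambda,A_\varepsilon)
    =\Res(\lambda,A)
    \bigl[I-\varepsilon(v\otimes\varphi)\Res(\lambda,A)\bigr]^{-1}
    \to\Res(\lambda,A).
    \qedhere
  \end{displaymath}
\end{proof}

\end{document}
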